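\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Xind}{\mathrm{Xind}}

\title{A Short Proof of the Colorful Theorem for Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq r$ be a prime number. Alishahi [{\it Colorful subhypergraphs in uniform hypergraphs, The Electronic Journal of Combinatorics, 2017}] proved that every properly colored $r$-uniform hypergraph contains a colorful balanced complete $p$-partite subhypergraph whose order is given by the index of its box-complex, or by the cross-index of its hom-complex. We give a short, self-contained proof of this theorem. Both versions come from one explicit map, which is verified by trying to add a vertex to a smallest part. For graphs, the proof also gives the hom-complex version for every $p\geq 2$, prime or not.
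\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf Background and Motivations}
Lov\'asz's solution of Kneser's conjecture~\cite{Lov} showed that topology can force a graph to need many colors. Alon, Frankl, and Lov\'asz~\cite{AFL} and K\v{r}\'{\i}\v{z}~\cite{Kriz} carried the method over to Kneser hypergraphs. Simonyi and Tardos~\cite{ST06,ST07} then showed that the topological hypotheses say more: they force a large multicolored complete bipartite subgraph in every proper coloring, however many colors are used. This note concerns the hypergraph form of that phenomenon.

Let $\HH$ be an {\it $r$-uniform hypergraph}, that is, a finite nonempty set $V(\HH)$ of vertices together with a family of $r$-subsets called edges. A coloring $c:V(\HH)\to[C]=\{1,\ldots,C\}$ is {\it proper} if it is constant on no edge, and $\chi(\HH)$ is the least $C$ for which a proper coloring exists. We write $\omega(\HH)$ for the largest size of a vertex set all of whose $r$-subsets are edges.

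Pairwise disjoint sets $U_1,\ldots,U_p\subseteq V(\HH)$, some of which may be empty, are the {\it parts} of a {\it complete $r$-uniform $p$-partite subhypergraph} if any $r$ vertices taken from $r$ different parts form an edge. This subhypergraph is {\it balanced} if no two parts differ in size by more than one. It is {\it colorful} if $c$ is injective on each part.

For graphs, Simonyi, Tardif, and Zsb\'an obtained the following result. The indices that appear in this section are defined in Section~\ref{sec:prelim}.

\begin{alphtheorem}[Zig-zag Theorem~\cite{STZ}]\label{thm:zigzag}
Let $G$ be a properly colored graph with at least one edge. Then $G$ has a colorful balanced complete bipartite subgraph on $\Xind_{\Z_2}(\Hom(K_2,G))+2$ vertices whose colors, read in increasing order, alternate between the two parts.
\end{alphtheorem}

Given a set system $\F$ of nonempty sets, the edges of the {\it Kneser hypergraph} $\KG^r(\F)$ are the collections of $r$ pairwise disjoint members of $\F$. Let $\cd_p(\F)$ be the least number of points to delete from the ground set so that the rest can be $p$-colored with no monochromatic member of $\F$. Meunier proved the first result of this kind for hypergraphs.

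\begin{alphtheorem}[\cite{Meu}]\label{thm:meunier}
For a prime $p$, every proper coloring of $\KG^p(\F)$ admits a colorful balanced complete $p$-uniform $p$-partite subhypergraph on $\cd_p(\F)$ vertices.
\end{alphtheorem}

\subsection{\bf Main Results}
Our purpose is to give a short proof of the main theorem of Alishahi~\cite{Ali}. As explained there, it contains Theorem~\ref{thm:meunier}. For $r=p=2$ it gives Theorem~\ref{thm:zigzag} apart from the alternation.

\begin{theorem}[Alishahi~\cite{Ali}]\label{thm:main}
Let $p\geq r\geq 2$ with $p$ prime, and let $c:V(\HH)\to[C]$ be any proper coloring of an $r$-uniform hypergraph $\HH$. For each of the following values of $t$, there is a colorful balanced complete $r$-uniform $p$-partite subhypergraph of $\HH$ with exactly $t$ vertices:
\begin{itemize}
\item[{\rm (i)}] $t=\ind_{\Z_p}(B_0(\HH,\Z_p))+1$;
\item[{\rm (ii)}] $t=\Xind_{\Z_p}(\Hom(K_p^r,\HH))+p$, provided that $p\leq\omega(\HH)$.
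\end{itemize}
In both cases, $\chi(\HH)\geq t/(r-1)$.
\end{theorem}

In~\cite{Ali}, part (i) is deduced from a Fan-type lemma for maps into a join of boundaries of simplices. That lemma is proved by labeling each simplex with a value and a sign. The value is handled through a closed formula. The sign comes from one of two auxiliary functions of Meunier~\cite{Meu}, according to whether some part is empty, and the labeling is checked by a case analysis on the sizes of the parts. Part (ii) needs a second run of the construction, on the hom-complex. The same formula and the same kind of sign function are used, with a more condensed verification, in the later work of Abyazi Sani, Alishahi, and Taherkhani~\cite{AAT}.

We keep the plan of labeling by a value and a sign, and our value function is Alishahi's. What is new is the sign and its verification. We list the sets of colors in order of size and record only {\it which parts carry the earliest set}. This record is unchanged on passing to a largest colorful balanced subhypergraph, since otherwise one more vertex could be added to it (Lemma~\ref{lem:key}). No formula for the value is needed, and empty parts need no separate treatment. Hence one map, defined directly on the subhypergraphs of $\HH$, proves (i) and (ii) together, without an auxiliary complex or a Fan-type lemma.

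The ingredients of the sign have precedents. Attention to the smallest parts goes back to Meunier~\cite{Meu}. A linear order on sets that refines size is used in Matou\v{s}ek's combinatorial proof of Kneser's conjecture~\cite{Mat}; see also Ziegler~\cite{Zie}. For $r=p=2$, Alishahi and Meunier~\cite{AM} obtain a sign by comparing the spans of the two sides in a matroid. Averaging a proper subset of $\Z_p$ is a familiar way of choosing an element equivariantly.

Alishahi~\cite[Question~1]{Ali} asked what happens when $p$ is not prime. Our proof uses primality for a single division, and so it gives a partial answer.

\begin{corollary}\label{cor:nonprime}
Part {\rm (ii)} of Theorem~\ref{thm:main} holds for every integer $p\geq r$ with no prime factor smaller than $r$. In particular, for graphs it holds for every $p\geq 2$.
\end{corollary}

\subsection{\bf Plan}
Section~\ref{sec:prelim} recalls the definitions needed to read Theorem~\ref{thm:main}. The value, the sign, and the one lemma about them are in Section~\ref{sec:tools}. Section~\ref{sec:proofs} completes the proofs.

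\section{\bf Preliminaries}\label{sec:prelim}

We write $\Z_p$ additively, as the integers modulo $p$. The definitions in this section make sense for every integer $p\geq r$.

\subsection{\bf Index and Cross-Index}
Let $Q_{n,p}$ be the set $\Z_p\times[n+1]$, partially ordered by declaring $(g,a)<(h,b)$ exactly when $a<b$. The group $\Z_p$ acts on it by translating the first coordinate. The chains of $Q_{n,p}$ are the simplices of the join $\Z_p^{*(n+1)}$.

For a poset $R$ on which $\Z_p$ acts freely by automorphisms, the {\it cross-index} $\Xind_{\Z_p}(R)$ is the least $n$ admitting an order-preserving equivariant map $R\to Q_{n,p}$. For a free simplicial $\Z_p$-complex $K$, the {\it index} $\ind_{\Z_p}(K)$ is the least $n$ admitting a continuous equivariant map $\|K\|\to\|\Z_p^{*(n+1)}\|$ between the geometric realizations.

Suppose that $R$ is the poset of nonempty simplices of $K$. An order-preserving map $R\to Q_{n,p}$ sends chains to chains, so it is a simplicial map from the barycentric subdivision of $K$ to $\Z_p^{*(n+1)}$. Therefore
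\begin{equation}\label{eq:ind}
\ind_{\Z_p}(K)\leq\Xind_{\Z_p}(R).
\end{equation}

\subsection{\bf $\Z_p$-Box-Complex and $\Z_p$-Hom-Complex}
A {\it face} is a tuple $U=(U_i)_{i\in\Z_p}$ of pairwise disjoint subsets of $V(\HH)$, not all empty, that are the parts of a complete $r$-uniform $p$-partite subhypergraph. Put $|U|=\sum_i|U_i|$, and write $W\subseteq U$ if $W_i\subseteq U_i$ for all $i$. Deleting some but not all of the vertices of a face leaves a face. The faces form a poset $P$, on which $\Z_p$ acts by $(g\cdot U)_i=U_{i-g}$. The action is free because the parts are disjoint.

The {\it box-complex} $B_0(\HH,\Z_p)$ has the sets $\{(i,v):\, i\in\Z_p,\ v\in U_i\}$, for $U\in P$, as its nonempty simplices. Thus $P$ is its poset of nonempty simplices.

The {\it hom-complex} $\Hom(K_p^r,\HH)$ is the subposet of $P$ formed by the faces with no empty part. It is nonempty exactly when $p\leq\omega(\HH)$. (In~\cite{Ali} the group shifts these tuples in the opposite direction. Negating the first coordinate of $Q_{n,p}$ shows that the cross-index is the same.)

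\section{\bf Notations and Tools}\label{sec:tools}

Fix $r$, $p$, $\HH$, and $c$ as in Theorem~\ref{thm:main}. Since $c$ is proper,
\begin{equation}\label{eq:proper}
\text{each color appears in at most $r-1$ parts of a face.}
\end{equation}
Call a face {\it good} if it is balanced and colorful.

\medskip
\noindent{\bf The value function $\ell(-)$.}
For a face $U$, let
$$\ell(U)=\max\{|W|:\ W\subseteq U,\ W\text{ is a good face}\}.$$
A face with one vertex is good, so $\ell(U)\geq1$. Also, $\ell(g\cdot U)=\ell(U)$.

\medskip
\noindent{\bf The sign function $s(-)$.}
Fix a linear order $\preceq$ on the subsets of $[C]$ in which sets of smaller size come first. For a face $U$, let
$$S(U)=\{i\in\Z_p:\ c(U_i)\preceq c(U_j)\text{ for all }j\in\Z_p\}.$$
This set is nonempty. It is not all of $\Z_p$, for then all $p\geq r$ parts would have the same nonempty set of colors, contrary to~\eqref{eq:proper}. As $p$ is prime, we can therefore take its average in $\Z_p$:
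$$s(U)=\frac{1}{|S(U)|}\sum_{i\in S(U)}i.$$
Since $S(g\cdot U)=S(U)+g$, we have $s(g\cdot U)=s(U)+g$.

\begin{lemma}\label{lem:key}
If $U$ is a face and $W\subseteq U$ is a good face with $|W|=\ell(U)$, then $S(U)=S(W)$.
\end{lemma}

\begin{proof}
Let $A$ be the earliest of the sets $c(W_i)$. Take $i\in S(W)$, so that $c(W_i)=A$. Since $W$ is colorful, $W_i$ is a smallest part of $W$. If $U_i$ had a vertex with color outside $A$, adding it to $W_i$ would give a larger good face inside $U$. Hence $c(U_i)=A$. For $j\notin S(W)$ we have $c(U_j)\supseteq c(W_j)$, and so $c(U_j)\succeq c(W_j)\succ A$. Thus $S(U)=S(W)$.
\end{proof}

\section{\bf Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonprime}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $L$ be the largest number of vertices in a good face. The equivariant map
$$P\longrightarrow Q_{L-1,p},\qquad U\longmapsto(s(U),\ell(U)),$$
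preserves order. Indeed, if $U\subseteq U'$, then $\ell(U)\leq\ell(U')$. If equality holds, Lemma~\ref{lem:key} applies to $U$ and $U'$ with the same $W$, and gives $s(U)=s(W)=s(U')$. By~\eqref{eq:ind},
$$\ind_{\Z_p}(B_0(\HH,\Z_p))+1\leq L.$$

Suppose now that $p\leq\omega(\HH)$. On $\Hom(K_p^r,\HH)$ we have $\ell\geq p$, because one vertex from each part makes a good face. Subtracting $p-1$ from the value, the same map sends $\Hom(K_p^r,\HH)$ to $Q_{L-p,p}$. Hence
$$\Xind_{\Z_p}(\Hom(K_p^r,\HH))+p\leq L.$$

So $t\leq L$ in both (i) and (ii). Start from a good face with $L$ vertices and repeatedly delete a vertex from a largest part. The face stays good, and we stop when $t$ vertices remain. By~\eqref{eq:proper}, each color is used on at most $r-1$ of these vertices, so $t\leq(r-1)C$. Taking a coloring with $C=\chi(\HH)$ gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:nonprime}]
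Primality was used only to divide by $|S(U)|$; the definition of $S$ and Lemma~\ref{lem:key} do not need it. If $U\in\Hom(K_p^r,\HH)$, the parts indexed by $S(U)$ share a nonempty set of colors, so $1\leq|S(U)|\leq r-1$ by~\eqref{eq:proper}. Under our hypothesis, $|S(U)|$ is then invertible modulo $p$. Thus $s$ is defined on $\Hom(K_p^r,\HH)$, and the proof of part (ii) applies to this poset unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAT}
R.~Abyazi Sani, M.~Alishahi, and A.~Taherkhani.
\newblock Coloring properties of categorical product of general Kneser hypergraphs.
\newblock {\em Ars Math. Contemp.}, 15:113--126, 2018.

\bibitem{Ali}
M.~Alishahi.
\newblock Colorful subhypergraphs in uniform hypergraphs.
\newblock {\em Electron. J. Combin.}, 24(1):P1.23, 2017. Numbering follows arXiv:1605.06701.

\bibitem{AM}
M.~Alishahi and F.~Meunier.
\newblock Topological bounds for graph representations over any field.
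\newblock arXiv:1909.06823, 2019.

\bibitem{AFL}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
\newblock The chromatic number of Kneser hypergraphs.
\newblock {\em Trans. Amer. Math. Soc.}, 298(1):359--370, 1986.

\bibitem{Kriz}
I.~K\v{r}\'{\i}\v{z}.
\newblock Equivariant cohomology and lower bounds for chromatic numbers.
\newblock {\em Trans. Amer. Math. Soc.}, 333(2):567--577, 1992.

\bibitem{Lov}
L.~Lov\'asz.
\newblock Kneser's conjecture, chromatic number, and homotopy.
\newblock {\em J. Combin. Theory Ser. A}, 25(3):319--324, 1978.

\bibitem{Mat}
J.~Matou\v{s}ek.
\newblock A combinatorial proof of Kneser's conjecture.
\newblock {\em Combinatorica}, 24(1):163--170, 2004.

\bibitem{Meu}
F.~Meunier.
\newblock Colorful subhypergraphs in Kneser hypergraphs.
\newblock {\em Electron. J. Combin.}, 21(1):P1.8, 2014.

\bibitem{STZ}
G.~Simonyi, C.~Tardif, and A.~Zsb\'an.
\newblock Colourful theorems and indices of homomorphism complexes.
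\newblock {\em Electron. J. Combin.}, 20(1):P10, 2013.

\bibitem{ST06}
G.~Simonyi and G.~Tardos.
\newblock Local chromatic number, Ky Fan's theorem and circular colorings.
\newblock {\em Combinatorica}, 26(5):587--626, 2006.

\bibitem{ST07}
G.~Simonyi and G.~Tardos.
\newblock Colorful subgraphs in Kneser-like graphs.
\newblock {\em European J. Combin.}, 28(8):2188--2200, 2007.

\bibitem{Zie}
G.~M.~Ziegler.
\newblock Generalized Kneser coloring theorems with combinatorial proofs.
\newblock {\em Invent. Math.}, 147(3):671--691, 2002.

\end{thebibliography}

\end{document}
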